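\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nbit}{\{0,1\}^n}
\newcommand{\Sen}{\mathsf{S}}
\newcommand{\Rec}{\mathsf{R}}
\newcommand{\Com}{\mathsf{C}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\qot}{\textsc{qot}}
\newcommand{\comm}{\textsc{comm}}
\newcommand{\coset}{\textsc{coset-comm}}
\newcommand{\protocol}[2]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\textbf{#1:}\begin{enumerate}\setlength{\itemsep}{0pt}#2\end{enumerate}
\end{minipage}}\end{center}}

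\title{Optimal Memory Bounds in the\\ Bounded Quantum-Storage Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damg{\aa}rd, Fehr, Salvail and Schaffner obtained oblivious transfer and bit commitment from the transmission of $n$ qubits, against adversaries who store fewer than $n/2$ of them. Later work reached $n-O(\log^2 n)$ with interactive protocols. We determine the tolerable memory up to an additive constant. The original oblivious transfer protocol, unchanged, has error $\eps$ against $n-2\log(1/\eps)-4$ qubits, and this is tight for that protocol. A non-interactive commitment scheme has error $\eps$ against $n-2\log(1/\eps)-3$ qubits. No scheme that hides from unbounded verifiers and needs no memory for the honest committer tolerates more than $n-2\log(1/\eps)+11$, however much it interacts. The proofs rest on an uncertainty relation in the form of an operator inequality, and on a method for compressing any two measurements into a small quantum memory.
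\end{abstract}

\section{Introduction}

Quantum communication alone gives neither bit commitment (BC) nor oblivious transfer (OT) with unconditional security \cite{LC97,Mayers97}. Damg{\aa}rd, Fehr, Salvail and Schaffner \cite{DFSS05} showed that both become possible if the adversary can keep only $q$ qubits past one specified moment. His computing power and classical memory stay unlimited. Their protocols, \qot\ for Rabin OT and \comm\ for BC, send $n$ qubits, are non-interactive, and use no quantum memory. They are proved secure for $q\le\gamma n$ with $\gamma<\frac12$.

An adversary with $q=n$ is not restricted at all, and a line of work has narrowed the gap between $n/2$ and $n$. K\"onig, Wehner and Wullschleger \cite{KWW12} reduced BC and OT, using interaction, to a primitive called weak string erasure. That primitive was shown to tolerate a fraction $\frac23$ with six-state encodings \cite{BFW14}, and any fraction below $1$ with high-dimensional encodings \cite{MW11}. The best bound we know of is $q=n-O(\log^2 n)$, due to Dupuis, Fawzi and Wehner \cite{DFW15}. For a gap $k=n-q\ll n$ their method gives min-entropy of order $k/\log(n/k)$, so the gap needed for a given error grows with $n$. These results concern protocols other than \qot\ and \comm. For non-interactive protocols, 1-2 OT and a stronger binding property were obtained for fractions below $\frac14$ \cite{DFRSS07}.

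In this paper we show that the error is governed by $k$ alone, and we find the dependence.
\begin{itemize}
\item For $\ell$-bit messages, \qot\ has error at most $2^{\ell+1-k/2}$ (Theorem~\ref{thm:ot}). With random linear hashing, an attack comes within a factor $16$ of this bound whenever the bound is below $1$ (Proposition~\ref{prop:ottight}).
\item A variant of \comm, in which the verifier sends a coset state, has binding error at most $(1+\sqrt2)\,2^{-k/2}$ (Theorem~\ref{thm:coset}).
\item \emph{Every} perfectly correct and perfectly hiding scheme that exchanges $n$ qubits, and whose honest committer needs no quantum memory, has binding error at least $\frac16\,2^{-k/2}$. A robust form holds for imperfect schemes (Theorem~\ref{thm:converse}).
\item The original scheme \comm\ has binding error at most $17\cdot2^{-k/3}$ once $k\ge2\log n+2$. The constant $\frac13$ cannot be increased (Theorem~\ref{thm:comm} and Proposition~\ref{prop:commtight}).
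\end{itemize}
The optimal memory bound for commitment with error $\eps$ is therefore $n-2\log(1/\eps)+O(1)$. For example, both primitives reach error $2^{-40}$ against $n-84$ qubits, for every $n\ge84$. To allow a direct comparison with \cite{DFW15}, we also remove the logarithmic loss for weak string erasure itself (Section~\ref{sec:wse}).

Throughout, the source and the channel are ideal, and binding is meant in the sense of \cite{DMS00,DFSS05}. The lower bound over all protocols is for commitment only.

There are two main technical steps. The proof in \cite{DFSS05} first bounds the entropy of a measurement outcome and then subtracts $q$, which cannot work past $n/2$. Our uncertainty relation (Theorem~\ref{thm:ur}) instead splits the state of the memory into two parts, each ignorant of the hashed outcome in one basis. The lower bound refines the attack of \cite{LC97,Mayers97} by a compression theorem for pairs of measurements (Theorem~\ref{thm:compress}). This kind of compression was defined by Ioannou et al.\ \cite{ISDJUB22}. The case without quantum memory was solved exactly by Designolle, Farkas and Kaniewski \cite{DFK19}, and we extend their bound, up to a constant, to every memory size.

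\section{Preliminaries}

\subsection{Notation}
Logarithms are binary and all spaces are finite-dimensional. We take integers $0\le q\le n$ and put
\[
d=2^n,\qquad r=2^q,\qquad k=n-q,\qquad s=\sqrt{r/d}=2^{-k/2}.
\]
Strings in $\nbit$ are added modulo $2$, and $|x|$ is the Hamming weight. For $\theta\in\{+,\times\}$, the vectors $\ket{x}_\theta$ form the computational or the Hadamard basis of $n$ qubits. Their inner products are $(-1)^{x\cdot z}/\sqrt d$. We write $\|\cdot\|$ for the Euclidean and the operator norm, and $\delta(\cdot,\cdot)$ for the trace distance. A \emph{contraction} is a matrix of norm at most $1$. Inverses of positive operators are taken on their support.

A family of functions $f:\nbit\to\{0,1\}^\ell$ is \emph{two-universal} if $\Pr_f[f(x)=f(x')]\le2^{-\ell}$ for all $x\ne x'$.

\subsection{Bounded Quantum Storage}\label{sec:model}
When the memory bound applies, the adversary must reduce his state to a classical record $y$ and a register $M$ of dimension $r$. He is unrestricted before and afterwards. A finer record can only help him, so we assume that each $y$ corresponds to a single Kraus operator.

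As in \cite{DFSS05}, we purify the honest party. Sending a uniformly random $\ket{x}_\theta$ is the same as sending halves of $n$ EPR pairs and later measuring the other halves, held in a register $A$, in basis $\theta$. Conditioned on $y$, the joint state is then a unit vector $\psi\in A\otimes M$.

\subsection{Two Tools}
For positive operators $P_j$, the identity $\|LL^\dagger\|=\|L\|^2$ gives
\begin{equation}\label{eq:row}
\Big\|\sum_jP_j\Big\|=\max\Big\{\Big\|\sum_jP_j^{1/2}u_j\Big\|^2:\ \sum_j\|u_j\|^2=1\Big\}.
\end{equation}
Expanding the square yields the standard bounds (cf.\ \cite{TFKW13})
\begin{equation}\label{eq:two}
2\|P^{1/2}Q^{1/2}\|\le\|P+Q\|\le1+\|P^{1/2}Q^{1/2}\|,\qquad
\|P^{1/2}Q^{1/2}\|^2\le\tr PQ,
\end{equation}
for $0\le P,Q\le I$. For the first one, use $\|a+b\|^2\ge4\operatorname{Re}\langle a,b\rangle$.

Let $T$ be the matrix with entries $T(x,x')=(\frac34)^{n-|x+x'|}(\frac14)^{|x+x'|}$. For real functions on $\nbit$, with norms and inner product taken under the uniform distribution, Bonami's hypercontractive inequality \cite{Bonami70,OD14} states that
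\begin{equation}\label{eq:bonami}
\langle b,Tb\rangle\le\|b\|_{3/2}^2 .
\end{equation}
Hypercontractivity was applied to quantum storage before, for random access codes, in \cite{BRW08}.

\section{Rabin Oblivious Transfer}

\subsection{The Definition}
In Rabin OT, a message $b\in\{0,1\}^\ell$ reaches the receiver with probability $\frac12$, and the sender does not learn whether it did. Correctness and receiver-privacy are as in \cite{DFSS05}. We state sender-privacy as a comparison with an ideal erasure channel.

\begin{definition}\label{def:ot}
Let $\rho_b$ be the final view of a dishonest receiver when the message is $b$. A protocol is \emph{$\eps$-sender-private} against $q$ qubits if, for every receiver with that much memory, there are states $\omega_\bot$ and $(\omega_b)_b$ such that
\[
\delta\big(\rho_b,\tfrac12\omega_\bot+\tfrac12\omega_b\big)\le\eps\qquad\text{for all }b.
\]
\end{definition}

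In \cite{DFSS05} the requirement is an event of probability about $\frac12$ on which the view is nearly independent of $b$. Here that event is the erasure in the ideal state. By Uhlmann's theorem, a classical bit marking it can also be adjoined to the real state, with error $\sqrt{2\eps}$.

\subsection{The Protocol}
We use the protocol of \cite{DFSS05}, in the version for strings mentioned in their conclusion, with any two-universal family.

\protocol{\qot$(b)$}{
\item $\Sen$ sends $\ket{x}_\theta$ for uniformly random $x\in\nbit$ and $\theta\in\{+,\times\}$.
\item $\Rec$ measures in a uniformly random basis $\theta'\in\{+,\times\}$ and obtains $x'$. \emph{The memory bound applies.}
\item $\Sen$ sends $\theta$, a random hash function $f$, and $e=b+f(x)$.
\item $\Rec$ outputs $e+f(x')$ if $\theta'=\theta$, and an erasure otherwise.}

Correctness and receiver-privacy hold perfectly, as shown in \cite{DFSS05}.

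\subsection{Uncertainty Relation}
Fix a unit vector $\psi\in A\otimes M$ and a basis $\theta$. For $\phi\in A\otimes M$, let $\phi_x\in M$ denote its component along $\ket{x}_\theta$. The subnormalized state of the memory when the outcome hashes to $e$ is
\[
\rho^\theta_{f,e}=\sum_{x:\,f(x)=e}\psi_x\psi_x^\dagger .
\]
We want to bound it from below by an operator that does not depend on $e$. The next lemma is a one-sided form of the second-moment argument behind privacy amplification \cite{RK05}.

\begin{lemma}\label{lem:hash}
Let $\phi\in A\otimes M$, and let $\sigma\ge0$ be an operator on $M$ whose support contains every $\phi_x$. Put $\chi=\psi-\phi/2$ and $\tau=\tr_A(\phi\chi^\dagger+\chi\phi^\dagger)-\sigma$. Then there are operators $Y_{f,e}\ge0$ with $\rho^\theta_{f,e}\ge2^{-\ell}\tau-Y_{f,e}$ and
\[
\E_f\sum_e\tr Y_{f,e}\le2^{\ell+1}\sum_x\big(\phi_x^\dagger\sigma^{-1}\phi_x\big)\,\|\chi_x\|^2 .
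\]
\end{lemma}

\begin{proof}
Since $(\psi_x-\phi_x)(\psi_x-\phi_x)^\dagger\ge0$, we have $\psi_x\psi_x^\dagger\ge\phi_x\chi_x^\dagger+\chi_x\phi_x^\dagger$. Summing over $x\in f^{-1}(e)$ gives
\[
\rho^\theta_{f,e}\ge2^{-\ell}(\tau+\sigma)+\Delta+\Delta^\dagger,\qquad
\Delta=\sum_x\big(\mathbf 1[f(x)=e]-2^{-\ell}\big)\phi_x\chi_x^\dagger .
\]
The range of $\Delta$ lies in the support of $\sigma$. Expanding $Z^\dagger Z\ge0$ for $Z=2^{-\ell/2}\sigma^{1/2}+2^{\ell/2}\sigma^{-1/2}\Delta$ therefore gives
\[
\Delta+\Delta^\dagger\ge-2^{-\ell}\sigma-Y_{f,e},\qquad Y_{f,e}:=2^\ell\Delta^\dagger\sigma^{-1}\Delta .
\]
This proves the operator inequality.

Let $X_x=\sigma^{-1/2}\phi_x\chi_x^\dagger$, with Hilbert--Schmidt norm $a_x$, and let
\[
C_{xx'}=\E_f\sum_e\big(\mathbf 1[f(x)=e]-2^{-\ell}\big)\big(\mathbf 1[f(x')=e]-2^{-\ell}\big)
=\Pr_f[f(x)=f(x')]-2^{-\ell}.
\]
The matrix $C$ is positive semidefinite. Its diagonal entries are at most $1$, and its other entries are at most $0$. Hence
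\begin{align*}
2^{-\ell}\,\E_f\sum_e\tr Y_{f,e}
&=\sum_{x,x'}C_{xx'}\tr X_x^\dagger X_{x'}\le\sum_{x,x'}|C_{xx'}|\,a_xa_{x'}\\
&=2\sum_xC_{xx}a_x^2-\sum_{x,x'}C_{xx'}a_xa_{x'}\le2\sum_xa_x^2 .
\end{align*}
Finally, $a_x^2=(\phi_x^\dagger\sigma^{-1}\phi_x)\|\chi_x\|^2$.
\end{proof}

\begin{theorem}\label{thm:ur}
Let $\dim M=r$. For every unit vector $\psi\in A\otimes M$ there are $\tau^+,\tau^\times\ge0$ with $\tau^++\tau^\times=\tr_A\psi\psi^\dagger$, and operators $Y^\theta_{f,e}\ge0$, such that for both $\theta\in\{+,\times\}$,
\[
\rho^\theta_{f,e}\ge2^{-\ell}\tau^\theta-Y^\theta_{f,e}
\qquad\text{and}\qquad
\E_f\sum_e\tr Y^\theta_{f,e}\le2^{\ell+1}s .
\]
\end{theorem}

\begin{proof}
In this proof the index $x$ refers to the $+$ basis and $z$ to the $\times$ basis. Put
\[
p_x=\|\psi_x\|^2,\qquad a=\frac1{\sqrt{rd}},\qquad
g_x=\frac{a}{p_x+a},\qquad h_x=\frac{p_x}{p_x+a}=1-g_x .
\]
The weights $g_x$ and $h_x$ are a soft version of the division into unlikely and likely outcomes in \cite{DFSS05}. Define
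\[
\tau^+=\sum_xg_x\psi_x\psi_x^\dagger,\qquad
\tau^\times=\sum_xh_x\psi_x\psi_x^\dagger,\qquad
\sigma=\sum_xg_xh_x\psi_x\psi_x^\dagger .
\]
The support of $\sigma$ contains every $\psi_x$. We apply Lemma~\ref{lem:hash} twice with this $\sigma$.

For $\theta=+$, take $\phi=\sum_xg_x\ket{x}_+\otimes\psi_x$. Since $2g_x-g_x^2-g_xh_x=g_x$, the operator $\tau$ of the lemma is $\tau^+$. We have $\|\chi_x\|^2\le p_x$ and $g_x^2p_x=a\,g_xh_x$. So
\[
\sum_x(\phi_x^\dagger\sigma^{-1}\phi_x)\|\chi_x\|^2
\le a\sum_xg_xh_x\,\psi_x^\dagger\sigma^{-1}\psi_x
=a\operatorname{rank}\sigma\le ar=s .
\]

For $\theta=\times$, take $\phi=\sum_xh_x\ket{x}_+\otimes\psi_x$. The partial trace does not depend on the basis, and $2h_x-h_x^2-g_xh_x=h_x$, so now $\tau=\tau^\times$. The components of $\phi$ in the $\times$ basis are $\phi_z=d^{-1/2}\sum_x(-1)^{x\cdot z}h_x\psi_x$. By Cauchy--Schwarz, every $v\in M$ satisfies
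\[
|v^\dagger\phi_z|^2\le\frac1d\Big(\sum_x\frac{h_x}{g_x}\Big)\Big(\sum_xg_xh_x|v^\dagger\psi_x|^2\Big)
=\frac{v^\dagger\sigma v}{ad}=s\,v^\dagger\sigma v .
\]
Taking $v=\sigma^{-1}\phi_z$ gives $\phi_z^\dagger\sigma^{-1}\phi_z\le s$. As $\sum_z\|\chi_z\|^2=\|\chi\|^2\le1$, the sum in the lemma is again at most $s$.
\end{proof}

\subsection{Security Against Dishonest Receivers}

\begin{theorem}\label{thm:ot}
For all $n$, $q$ and $\ell$, \qot\ is $2^{\ell+1-(n-q)/2}$-sender-private against $q$ qubits. In particular, the error is at most $\eps$ whenever
\[
q\le n-2\ell-2\log(1/\eps)-2 .
\]
\end{theorem}

\begin{proof}
The view consists of $y,\theta,f,e$ and $M$. Apply Theorem~\ref{thm:ur} to the state belonging to each $y$. We leave this dependence implicit and write
\begin{align*}
\rho_b&=\tfrac12\,\E_y\E_f\sum_{\theta,e}\proj{y,\theta,f,e}\otimes\rho^\theta_{f,e+b},\\
\omega_\bot&=\E_y\E_f\sum_{\theta,e}\proj{y,\theta,f,e}\otimes2^{-\ell}\tau^\theta .
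\end{align*}
The operator $\omega_\bot$ does not depend on $b$. It is a state, because $\tr\tau^++\tr\tau^\times=1$.

By Theorem~\ref{thm:ur}, the operator $D=\rho_b-\frac12\omega_\bot$ satisfies $D\ge-Y$ for some $Y\ge0$ of trace at most $2^{\ell+1}s$. Write $D=D_+-D_-$ for its positive and negative parts. Then $\nu:=\tr D_-\le\tr Y$ and $\tr D_+=\frac12+\nu$. With $\omega_b=D_+/\tr D_+$,
\[
\rho_b-\tfrac12\omega_\bot-\tfrac12\omega_b=\nu\,\omega_b-D_- .
\]
The right side has trace norm $2\nu$, so the trace distance is $\nu\le2^{\ell+1}s$.
\end{proof}

\subsection{On the Tightness of the Bound}

\begin{proposition}\label{prop:ottight}
Let $f$ be a uniformly random linear map. If \qot\ is $\eps$-sender-private against $q$ qubits, then $\eps\ge\min\{\frac14,\,2^{\ell-3-(n-q)/2}\}$.
\end{proposition}

\begin{proof}
Let $b$ be uniform, and ask the receiver for a list of $2^{\ell-1}$ strings that contains $b$. In the ideal state he succeeds with probability at most $\frac34$.

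Suppose first that $\kappa=k-2(\ell-1)\ge0$, and put $t=2^{-\kappa/2}$. The receiver stores $q$ qubits and measures $\ell-1$ qubits in each of the two bases. On the remaining $\kappa$ qubits he uses a known measurement for guessing in two conjugate bases (see \cite{BWW08}). Its operators are
\[
\frac{\xi_{uw}\xi_{uw}^\dagger}{2^{\kappa+1}(1+t)},\qquad
\xi_{uw}=\ket{u}_++(-1)^{u\cdot w}\ket{w}_\times,\qquad u,w\in\{0,1\}^\kappa .
\]
They sum to $I$, because $\sum_{u,w}(-1)^{u\cdot w}\ket{u}_+\bra{w}_\times=2^{\kappa/2}I$. He guesses $u$ for this block if $\theta=+$, and $w$ if $\theta=\times$. Both overlaps of $\xi_{uw}$ with the guessed vector have modulus $1+t$, so he is right with probability $(1+t)/2$.

After measuring the stored qubits in basis $\theta$, he has a guess $x'$ for $x$. Let $Z$ be the space of strings supported on the $\ell-1$ positions measured in the wrong basis. Then $x+x'\in Z$ with probability $(1+t)/2$. He chooses a hyperplane $L\supseteq f(Z)$, depending only on $f|_Z$, and outputs $e+f(x')+L$. This list contains $b$ exactly when $f(x+x')\in L$. That is certain if $x+x'\in Z$. Otherwise $f(x+x')$ is uniform given $f|_Z$, and the probability is $\frac12$. He thus succeeds with probability $\frac34+\frac t4$, and $\eps\ge t/4=2^{\ell-3}s$.

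If $\kappa<0$, he measures $\lfloor k/2\rfloor$ qubits in one basis and $\lceil k/2\rceil\le\ell-1$ in the other. The same list then always contains $b$.
\end{proof}

\section{Quantum Commitment Schemes}

\subsection{The Protocols}
In both schemes below, the committer measures what he receives in the basis $\theta_b$, where $\theta_0=+$ and $\theta_1=\times$. The first scheme is from \cite{DFSS05}.

\protocol{\comm$(b)$}{
\item $\Ver$ sends $n$ qubits. Qubit $i$ encodes a random bit $x_i$ in an independently chosen random basis, $+$ or $\times$.
\item $\Com$ measures in basis $\theta_b$ and obtains $x'$. \emph{The memory bound applies.}
\item To open, $\Com$ sends $b$ and $x'$. $\Ver$ accepts if $x_i'=x_i$ for every $i$ encoded in basis $\theta_b$.}

The second makes the verifier's test sharper by using coset states, which are familiar from unclonable cryptography \cite{CLLZ21}. The verifier prepares the state with $O(n^2)$ Clifford gates and keeps only classical data.

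\protocol{\coset$(b)$}{
\item $\Ver$ picks uniformly a subspace $H\subseteq\nbit$ of dimension $\lfloor n/2\rfloor$ and strings $u,w\in\nbit$. He sends $|H|^{-1/2}\sum_{h\in H}(-1)^{w\cdot h}\ket{u+h}_+$.
\item $\Com$ measures in basis $\theta_b$ and obtains $x'$. \emph{The memory bound applies.}
\item To open, $\Com$ sends $b$ and $x'$. $\Ver$ accepts $b=0$ if $x'\in u+H$, and $b=1$ if $x'\in w+H^\perp$.}

Up to a global phase, this state equals $|H^\perp|^{-1/2}\sum_{h\in H^\perp}(-1)^{u\cdot h}\ket{w+h}_\times$. So both schemes are perfectly correct. Both are perfectly hiding, since $\Com$ is silent until the opening.

\subsection{Modeling Dishonest Committers}\label{sec:committers}
As in \cite{DFSS05}, the memory bound applies at the start of the opening phase. Only after that is the dishonest committer told which bit $b$ to open. Let $p_b$ be his probability of success.

\begin{definition}[\cite{DMS00,DFSS05}]
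The \emph{binding error} $\beta$ against $q$ qubits is the supremum of $p_0+p_1-1$ over all committers with that much memory.
\end{definition}

Fix the record $y$. To open $b$, the committer applies a POVM $\{\Lambda^b_x\}_x$ to $M$. The event that his answer differs by $e$ from the outcome of measuring $A$ in basis $\theta_b$ has the operator
\[
\Pi_b^e=\sum_x\proj{x+e}_{\theta_b}\otimes\Lambda^b_x,\qquad\text{with}\quad\sum_e\Pi_b^e=I .
\]
Write $P_b=\Pi_b^0$. For all $e$ and $e'$,
\begin{equation}\label{eq:trace}
\tr\Pi_0^e\Pi_1^{e'}=\frac1d\sum_{x,z}\tr\Lambda^0_x\Lambda^1_z=\frac rd=s^2 .
\end{equation}
Together with \eqref{eq:two}, this gives
\begin{equation}\label{eq:guess}
\|P_0^{1/2}P_1^{1/2}\|\le s,\qquad\|P_0+P_1\|\le1+s .
\end{equation}
The same sum of guessing probabilities is studied in high-dimensional steering \cite{DSU21}.

\subsection{Security Proof of the Coset Scheme}

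\begin{theorem}\label{thm:coset}
The binding error of \coset\ against $q$ qubits is at most
\[
2^{-(n-q)/2}+2^{-\lfloor n/2\rfloor}\le(1+\sqrt2)\,2^{-(n-q)/2}.
\]
\end{theorem}

\begin{proof}
The test for $b=0$ does not involve $w$. Averaged over $w$, the state sent is $\ket{x}_+$ for a uniform $x\in u+H$. Thus $p_0$ is unchanged if $\Ver$ sends a uniformly random $\ket{x}_+$ and accepts when $x+x'\in H$, with $H$ independent of $x$. Averaging over $u$ gives the same for $p_1$, with the $\times$ basis and $H^\perp$.

A fixed nonzero string lies in $H$ with probability at most $\pi=2^{-\lfloor n/2\rfloor}$, and the same holds for $H^\perp$. Hence $p_b\le\pi+(1-\pi)g_b$, where $g_b$ is the probability that $x'=x$. In the purified picture $g_b=\E_y\,\psi^\dagger P_b\psi$, so $g_0+g_1\le1+s$ by \eqref{eq:guess}. Therefore $p_0+p_1\le2\pi+(1-\pi)(1+s)\le1+s+\pi$.
\end{proof}

\subsection{Security Proof of the Original Scheme}
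By the purification of \comm\ in \cite{DFSS05}, we may assume that $\Ver$ measures all of $A$ in basis $\theta_b$ and checks a uniformly random subset of the positions. The acceptance operator is then $E_b=\sum_e2^{-|e|}\Pi_b^e$, and it suffices to bound $\|E_0+E_1\|$. We first show that knowing one outcome exactly makes the other test hard to pass.

\begin{lemma}\label{lem:cross}
$\|P_b^{1/2}E_{1-b}P_b^{1/2}\|\le s^{2/3}$ for $b\in\{0,1\}$.
\end{lemma}

\begin{proof}
By symmetry let $b=0$. On one qubit, $\proj{z}_\times+\frac12\proj{z+1}_\times$ has diagonal entries $\frac34$ and off-diagonal entries $(-1)^z/4$ in the $+$ basis. So the $(x,x')$ block of $E_1$ in that basis is
\[
T(x,x')\sum_z(-1)^{z\cdot(x+x')}\Lambda^1_z ,
\]
which has norm at most $T(x,x')$.

Let $u\in A\otimes M$ be a unit vector and $\phi=P_0^{1/2}u$. Put $a(x)=\|u_x\|$, $c(x)=\|\phi_x\|$ and $\lambda(x)=\|\Lambda^0_x\|$. Then $c\le a\sqrt\lambda$, $\lambda\le1$ and $\sum_x\lambda(x)\le r$. By \eqref{eq:bonami} and H\"older's inequality with $\frac23=\frac12+\frac16$,
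\[
\phi^\dagger E_1\phi\le d\,\langle c,Tc\rangle\le d\,\|c\|_{3/2}^2
\le d\,\|a\|_2^2\,\big(\E_x\lambda(x)^3\big)^{1/3}\le(r/d)^{1/3},
\]
where we used $d\,\|a\|_2^2=1$.
\end{proof}

\begin{theorem}\label{thm:comm}
The binding error of \comm\ against $q$ qubits is at most $2\cdot2^{-(n-q)/6}$. If $n-q\ge2\log n+2$, it is at most $17\cdot2^{-(n-q)/3}$.
\end{theorem}

\begin{proof}
Put $R_b=E_b-P_b$ and $O_b=\sum_{|e|=1}\Pi_b^e$. Then $P_b+2R_b\le I$ and $R_b\le\frac14(I+O_b)$. The number $\eta=\|R_0^{1/2}R_1^{1/2}\|$ is therefore at most $\frac12$. By \eqref{eq:trace} we have $\tr O_0O_1=n^2s^2$, so \eqref{eq:two} also gives
\[
\eta\le\tfrac12\|R_0+R_1\|\le\tfrac18\big(2+\|O_0+O_1\|\big)\le\tfrac18(3+ns).
\]

By \eqref{eq:row}, $\|E_0+E_1\|$ is the maximum of $\|\phi_0+\phi_1\|^2$, where $\phi_b=P_b^{1/2}u_b+R_b^{1/2}v_b$ and the numbers $X=\|u_0\|^2+\|u_1\|^2$ and $Y=\|v_0\|^2+\|v_1\|^2$ sum to $1$. From $P_b+2R_b\le I$ and \eqref{eq:row} we get $\|\phi_b\|^2\le\|u_b\|^2+\frac12\|v_b\|^2$. Lemma~\ref{lem:cross} and $R_b\le E_b$ give $\|P_b^{1/2}R_{1-b}^{1/2}\|\le s^{1/3}$. Using also \eqref{eq:guess},
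\[
\|\phi_0+\phi_1\|^2\le(1+s)X+(\tfrac12+\eta)Y+2s^{1/3}\sqrt{XY}.
\]
Since $\eta\le\frac12$, this is at most $1+s+s^{1/3}$, which proves the first claim.

If $k\ge2\log n+2$, then $ns\le\frac12$ and $\eta\le\frac7{16}$. Now $2s^{1/3}\sqrt{XY}\le16s^{2/3}X+\frac1{16}Y$ gives the bound $1+s+16s^{2/3}\le1+17s^{2/3}$.
\end{proof}

\begin{proposition}\label{prop:commtight}
If $k=n-q$ tends to infinity and $k=o(n)$, the binding error of \comm\ is at least $2^{-k/3-o(k)}$.
\end{proposition}

\begin{proof}
Let $B\subseteq\nbit$ be nonempty with $|B|\le2^q$. The committer applies the Kraus operators $|B|^{-1/2}\sum_{x\in y+B}\proj{x}_+$ for $y\in\nbit$. The result fits in $q$ qubits, and he later measures it in basis $\theta_b$. Clearly $p_0=1$.

In the $\times$ basis, his error $e$ is distributed as the outcome of measuring the uniform superposition over $B$ in that basis. Since $T=\sum_e2^{-|e|}\proj{e}_\times$,
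\[
p_1=\Gamma(B):=\frac1{|B|}\sum_{x,x'\in B}T(x,x').
\]

We choose $B$ from the usual extremal example for \eqref{eq:bonami} \cite{OD14}. Let $B_0$ be the set of $n_0$-bit strings of weight above $(n_0+t\sqrt{n_0})/2$. Let $G,G'$ be standard Gaussians with correlation $\frac12$. As $n_0\to\infty$, the central limit theorem shows that the density of $B_0$ tends to $\Pr[G>t]=e^{-t^2/2+o(t^2)}$, and that $\Gamma(B_0)$ tends to $\Pr[G'>t\mid G>t]=e^{-t^2/6+o(t^2)}$. So for each $\gamma>0$ there is a fixed $B_0$, of some density $2^{-k_0}<1$, with $\Gamma(B_0)\ge2^{-(1/3+\gamma)k_0}$.

Let $B$ be the product of $\lceil k/k_0\rceil$ copies of $B_0$ with the full cube on the other positions. This is possible for large $n$, as $k=o(n)$. Then $|B|\le2^q$. Since $\Gamma$ is multiplicative, $p_1\ge2^{-(1/3+\gamma)(k+k_0)}$.
\end{proof}

\section{A Limit on All Commitment Schemes}

The attack of \cite{LC97,Mayers97} leaves the committer with a quantum state and two measurements, one for each opening. We show that he can store little of this state and still perform either measurement with weight noticeably above $\frac12$.

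\subsection{Compressing Two Measurements}
The following lemma turns random vectors into the columns of a contraction without biasing them. It uses the leave-one-out identity of Sherman and Morrison.

\begin{lemma}\label{lem:unbiased}
Let $g_1,\dots,g_r$ be independent, identically distributed random vectors with $\|g_j\|\le1$ and $\E\,g_jg_j^\dagger\le(\kappa/r)I$. There are contractions $L_j$, each depending only on $(g_i)_{i\ne j}$, such that $\E L_j=I/(1+\kappa)$ and the matrix with columns $L_1g_1,\dots,L_rg_r$ is always a contraction.
\end{lemma}

\begin{proof}
Let $G$ have columns $g_j$, and put $S=GG^\dagger$ and $S_j=S-g_jg_j^\dagger$. Then
\[
(I+S_j)^{-1}g_j=(1+t_j)(I+S)^{-1}g_j,\qquad t_j=g_j^\dagger(I+S_j)^{-1}g_j\in[0,1],
\]
as one checks by multiplying with $I+S$. The singular values of $(I+S)^{-1}G$ have the form $\lambda/(1+\lambda^2)\le\frac12$. Hence the matrix with columns $(I+S_j)^{-1}g_j$ is a contraction.

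The operator $N=\E(I+S_j)^{-1}$ is the same for all $j$. By operator convexity of the inverse, $N\ge(I+\E S_j)^{-1}\ge I/(1+\kappa)$. So $((1+\kappa)N)^{-1}$ is a contraction, and $L_j=((1+\kappa)N)^{-1}(I+S_j)^{-1}$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:compress}
Let $\{F_x\}$ and $\{G_z\}$ be POVMs on $\mathbb C^d$, let $1\le r\le d$, and put $m=d/r$ and
\[
\alpha=\frac{\sqrt m}{3(m+1)}\ge\frac16\sqrt{\frac rd}\,.
\]
There is an operation from $\mathbb C^d$ to a classical record and an $r$-dimensional register, and there are two measurements of its output, whose overall POVMs on $\mathbb C^d$ satisfy
\[
\tilde F_x\ge\frac{1+\alpha}2\,F_x\qquad\text{and}\qquad\tilde G_z\ge\frac{1+\alpha}2\,G_z
\qquad\text{for all }x,z.
\]
\end{theorem}

Storing the state for one of the two measurements, chosen by a coin, would give weight $\frac12$. We take a superposition of the two options and arrange that they interfere constructively.

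\begin{proof}
The inequalities survive the merging of outcomes, so we may refine both POVMs to rank one. Write $F_x=d\,\mu(x)\,u_xu_x^\dagger$ and $G_z=d\,\nu(z)\,v_zv_z^\dagger$ with unit vectors $u_x,v_z$. Then $\mu$ and $\nu$ are probability distributions, and $\E_\mu u_xu_x^\dagger=\E_\nu v_zv_z^\dagger=I/d$.

\medskip\noindent\emph{Sampling the first measurement.}
Draw $\mathbf x=(x_1,\dots,x_r)$ independently from $\mu$, and put
\[
K=\sqrt m\sum_{i=1}^r\ket i\,u_{x_i}^\dagger,\qquad\text{so that}\quad\E K^\dagger K=I .
\]
Apply Lemma~\ref{lem:unbiased} to the vectors $u_{x_i}$ with $\kappa=1/m$. Let $V$ be the adjoint of the resulting matrix, an $r\times d$ contraction. Independence of $L_i$ and $x_i$ gives
\begin{equation}\label{eq:V}
\E\big[\bra iV\,\big|\,x_i\big]=\frac m{m+1}\,u_{x_i}^\dagger,\qquad
\E K^\dagger V=3\alpha I,\qquad
\E V^\dagger V\le\frac Im .
\end{equation}
The last bound holds because $\E\,L_iu_{x_i}u_{x_i}^\dagger L_i^\dagger=\frac1d\E L_iL_i^\dagger\le I/d$.

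\medskip\noindent\emph{Sampling the second measurement.}
As in leverage-score sampling, we favour outcomes $z$ for which $Vv_z$ is long. We must do so without changing the marginal $\nu$. The operator $Y_0=mV^\dagger V$ has $\tr Y_0\le d$ and $\E Y_0\le I$. Put
\[
Y=Y_0+(d-\tr Y_0)\,\frac{I-\E Y_0}{\tr(I-\E Y_0)},
\]
omitting the second term if $\E Y_0=I$. Then $Y\ge Y_0$, $\tr Y=d$ and $\E Y=I$. The function $f_{\mathbf x}(z)=\frac12(1+v_z^\dagger Yv_z)\ge\frac12$ thus satisfies
\[
\sum_z\nu(z)f_{\mathbf x}(z)=1\quad\text{for all }\mathbf x,\qquad
\E_{\mathbf x}f_{\mathbf x}(z)=1\quad\text{for all }z .
\]
Given $\mathbf x$, draw $z_1,\dots,z_r$ independently from the distribution $\nu f_{\mathbf x}$. Each $z_j$ has marginal $\nu$. Put
\[
K'=\sqrt m\sum_{j=1}^r\ket j\,v_{z_j}^\dagger,\qquad\text{so that}\quad\E K'^\dagger K'=I .
\]

\medskip\noindent\emph{Aligning the two samples.}
Let $g_j=\sqrt m\,Vv_{z_j}/f_{\mathbf x}(z_j)\in\mathbb C^r$. With $f=f_{\mathbf x}(z_j)$ we have $\|g_j\|^2\le(2f-1)/f^2\le1$. Moreover,
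\[
\E[g_jg_j^\dagger\mid\mathbf x]=m\sum_z\frac{\nu(z)}{f_{\mathbf x}(z)}\,Vv_zv_z^\dagger V^\dagger
\le\frac{2m}d\,VV^\dagger\le\frac2r\,I .
\]
For each $\mathbf x$, Lemma~\ref{lem:unbiased} with $\kappa=2$ gives an $r\times r$ contraction. By the singular value decomposition, it is the average of two unitaries. Let $U$ be one of these two, chosen uniformly. Then $\E[U\ket j\mid\mathbf x,z_j]=g_j/3$, and so
\begin{equation}\label{eq:UK}
\E[UK'\mid\mathbf x]=\frac{mr}3\sum_z\nu(z)\,Vv_zv_z^\dagger=\frac V3 .
\end{equation}
Combining \eqref{eq:V} and \eqref{eq:UK},
\begin{equation}\label{eq:lane0}
\E K^\dagger UK'=\alpha I,\qquad
\E\big[\bra iUK'\,\big|\,x_i\big]=\alpha\sqrt m\,u_{x_i}^\dagger .
\end{equation}
Conditioning on $z_j=z$ multiplies the distribution of $\mathbf x$ by $f_{\mathbf x}(z)$, which cancels the denominator of $g_j$. Therefore
\begin{equation}\label{eq:lane1}
\E\big[\bra jU^\dagger K\,\big|\,z_j\big]=\frac{\sqrt m}3\,v_{z_j}^\dagger\,\E[V^\dagger K]=\alpha\sqrt m\,v_{z_j}^\dagger .
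\end{equation}

\medskip\noindent\emph{The operation.}
Let the record be $\xi=(\mathbf x,z_1,\dots,z_r,U)$, and put
\[
J=\frac{K+UK'}{\sqrt{2+2\alpha}} .
\]
By \eqref{eq:lane0}, $\E J^\dagger J=I$. So the matrices $\sqrt{\Pr[\xi]}\,J$ are the Kraus operators of an operation with $r$-dimensional output.

For the first measurement, measure the register in the basis $\{\ket i\}$ and output $x_i$. By \eqref{eq:lane0},
\[
\E\big[\bra iJ\,\big|\,x_i=x\big]=\sqrt{m(1+\alpha)/2}\;u_x^\dagger .
\]
Any random matrix $W$ satisfies $\E W^\dagger W\ge(\E W)^\dagger(\E W)$. Hence
\[
\tilde F_x=\sum_{i=1}^r\mu(x)\,\E\big[J^\dagger\proj iJ\,\big|\,x_i=x\big]
\ge r\mu(x)\,m\,\frac{1+\alpha}2\,u_xu_x^\dagger=\frac{1+\alpha}2\,F_x .
\]
For the second measurement, apply $U^\dagger$, measure in the basis $\{\ket j\}$ and output $z_j$. Since $U^\dagger J=(K'+U^\dagger K)/\sqrt{2+2\alpha}$, the same calculation with \eqref{eq:lane1} gives the bound on $\tilde G_z$.
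\end{proof}

\subsection{The Attack}
An \emph{$n$-qubit scheme} is a commitment scheme of the following form. The parties start without shared correlations. The commit phase has any finite number of rounds and any amount of classical communication, and at most $n$ qubits are sent in total, in either direction. At its end the honest committer keeps only classical data. The verifier may keep a quantum state, and the opening phase is arbitrary.

The scheme is \emph{$\eps_c$-correct} if an honest opening fails with probability at most $\eps_c$. It is \emph{$\eps_h$-hiding} if the views of any verifier after commitments to $0$ and to $1$ are within trace distance $\eps_h$. Dishonest committers are those of Section~\ref{sec:committers}.

\begin{theorem}\label{thm:converse}
If an $n$-qubit scheme is $\eps_c$-correct and $\eps_h$-hiding, its binding error $\beta$ against $q\le n$ qubits satisfies
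\[
\beta+2\eps_c+3\eps_h\ge\tfrac16\,2^{-(n-q)/2}.
\]
\end{theorem}

\begin{proof}
Purify both honest parties in the commit phase, so that only the classical messages are measured. For input $b$, let $\pi_b(t)$ be the probability of the classical transcript $t$. Given $t$, the parties share a pure state $\psi_{b,t}$. Local operations and classical messages do not increase its Schmidt rank, and each qubit sent at most doubles it. So the rank is at most $d$. The honest committer's data are the outcome of a measurement on his side.

The purified verifier is a possible dishonest verifier. His two views therefore have fidelity at least $1-\eps_h$, in the non-squared convention. Uhlmann's theorem, applied for each $t$, gives unitaries $W_t$ on the committer's side such that the vectors
\[
\Psi=\sum_t\sqrt{\pi_0(t)}\,\ket t\otimes W_t\psi_{0,t}\qquad\text{and}\qquad
\Psi'=\sum_t\sqrt{\pi_1(t)}\,\ket t\otimes\psi_{1,t}
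\]
satisfy $\|\Psi-\Psi'\|^2\le2\eps_h$.

Consider measuring the data for input $1$ and then opening honestly. Rejection is described by an operator $0\le R\le I$ that is block diagonal in $t$, and $\|R^{1/2}\Psi'\|^2\le\eps_c$. Consequently
\[
\|R^{1/2}\Psi\|^2\le\big(\sqrt{\eps_c}+\sqrt{2\eps_h}\big)^2\le2\eps_c+4\eps_h .
\]

The dishonest committer runs the purified commit phase with input $0$. Given $t$, his side is supported in a known space of dimension $d$ (enlarge it if it is smaller). Let $\{F_x\}$ be the POVM on this space that produces the data for input $0$. Let $\{G_z\}$ be the POVM that applies $W_t$ and then produces the data for input $1$. Followed by the honest opening, these succeed with probability at least $1-\eps_c$ and $1-2\eps_c-4\eps_h$ respectively, on average over $t$.

When the memory bound applies, he performs the operation of Theorem~\ref{thm:compress} for this pair. To open $b$, he performs the corresponding measurement and runs the honest opening on its outcome. Given $t$, the probability of opening $0$ has the form
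\[
\sum_x\psi_{0,t}^\dagger\,(Q_x\otimes\tilde F_x)\,\psi_{0,t},
\]
where $Q_x\ge0$ is the verifier's acceptance operator for an opening run on data $x$. This is monotone in each $\tilde F_x$, and likewise for opening $1$. Using $\frac s6\le\alpha\le\frac16$,
\[
p_0+p_1\ge\frac{1+\alpha}2\,(2-3\eps_c-4\eps_h)\ge1+\frac s6-2\eps_c-3\eps_h .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Let $0\le q\le n$ and $\eps>0$. An $n$-qubit scheme with correctness, hiding and binding errors at most $\eps$ against $q$ qubits
\begin{itemize}
\item exists if $q\le n-2\log(1/\eps)-3$, and
\item does not exist if $q>n-2\log(1/\eps)+11$.
\end{itemize}
In particular, negligible error is achievable if and only if $n-q=\omega(\log n)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:coset}, as $2\log(1+\sqrt2)<3$. For the second, Theorem~\ref{thm:converse} gives $2^{-k/2}\le36\eps$, and $2\log36<11$.
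\end{proof}

\section{Weak String Erasure}\label{sec:wse}

In the protocol of \cite{KWW12}, the sender encodes a uniform $x\in\nbit$ in uniform bases $\theta\in\{+,\times\}^n$, and reveals $\theta$ after the memory bound has applied. Security against the receiver is measured by the min-entropy of $x$ given his view, that is, by minus the logarithm of his guessing probability. This is the quantity bounded in \cite{DFW15}.

We use two published results. First, the optimal guessing probability is at most the square root of that of the pretty good measurement \cite{BK02}. Second, a Hermitian operator $X=\sum_Pc_PP$, expanded in the $n$-qubit Pauli operators, satisfies $\sum_P2^{-|P|}c_P^2\le\|X\|_{3/2}^2$ \cite{MO10}. Here $|P|$ counts the non-identity factors, and Schatten norms are taken with the normalized trace.

\begin{proposition}
A receiver with $q$ qubits of memory guesses $x$ with probability at most $2^{-(n-q)/6}$.
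\end{proposition}

\begin{proof}
Fix $y$, and let $\rho=\tr_M\psi\psi^\dagger$, which has rank at most $r$. Write $\sqrt\rho=\sum_Pc_PP$. Given $\theta$, the pretty good measurement succeeds with probability $\sum_x(\bra{x}_\theta\sqrt\rho\,\ket{x}_\theta)^2$. This equals $d$ times the sum of $c_P^2$ over those $P$ that are diagonal in basis $\theta$. A given $P$ is diagonal with probability at most $2^{-|P|}$. By hypercontractivity and H\"older's inequality, the average over $\theta$ is at most
\[
d\,\|\sqrt\rho\|_{3/2}^2\le d\,(r/d)^{1/3}\,\|\sqrt\rho\|_2^2=2^{-k/3}.
\]
The claim follows from \cite{BK02} and concavity of the square root.
\end{proof}

The min-entropy is thus at least $k/6$. It is at most $k$, since the receiver can store $q$ qubits and guess the other bits. So it is linear in the gap for all $n$ and $q$.

\section{Conclusion And Further Research}

The protocols of \cite{DFSS05} remain secure when the adversary stores all but $\omega(\log n)$ of the qubits. For commitment, the best possible memory bound at error $\eps$ is $n-2\log(1/\eps)$ up to an additive constant. It is reached without interaction, by a committer who only measures single qubits.

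Several questions remain. We proved tightness for \qot\ but not for all OT protocols. Theorem~\ref{thm:converse} uses that the memory bound applies once, at the end of the commit phase, and it does not cover schemes that continue to interact after the bound. We do not know whether a verifier who sends only unentangled qubits can reach the exponent $\frac12$ in place of $\frac13$. It would also be useful to have equally sharp bounds for noisy channels, and for the stronger binding condition of \cite{DFRSS07}.

\begin{thebibliography}{99}
\small
\bibitem{BWW08} M.~A. Ballester, S.~Wehner and A.~Winter. State discrimination with post-measurement information. \emph{IEEE Trans. Inf. Theory} 54(9), 2008.
\bibitem{BK02} H.~Barnum and E.~Knill. Reversing quantum dynamics with near-optimal quantum and classical fidelity. \emph{J. Math. Phys.} 43(5), 2002.
\bibitem{BRW08} A.~Ben-Aroya, O.~Regev and R.~de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. \emph{FOCS}, 2008.
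\bibitem{BFW14} M.~Berta, O.~Fawzi and S.~Wehner. Quantum to classical randomness extractors. \emph{IEEE Trans. Inf. Theory} 60(2), 2014.
\bibitem{Bonami70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20(2), 1970.
\bibitem{CLLZ21} A.~Coladangelo, J.~Liu, Q.~Liu and M.~Zhandry. Hidden cosets and applications to unclonable cryptography. \emph{CRYPTO}, 2021.
\bibitem{DFRSS07} I.~Damg{\aa}rd, S.~Fehr, R.~Renner, L.~Salvail and C.~Schaffner. A tight high-order entropic quantum uncertainty relation with applications. \emph{CRYPTO}, 2007.
\bibitem{DFSS05} I.~Damg{\aa}rd, S.~Fehr, L.~Salvail and C.~Schaffner. Cryptography in the bounded quantum-storage model. \emph{FOCS}, 2005. arXiv:quant-ph/0508222.
\bibitem{DFK19} S.~Designolle, M.~Farkas and J.~Kaniewski. Incompatibility robustness of quantum measurements: a unified framework. \emph{New J. Phys.} 21, 2019. arXiv:1906.00448.
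\bibitem{DSU21} S.~Designolle, V.~Srivastav, R.~Uola, N.~Herrera Valencia, W.~McCutcheon, M.~Malik and N.~Brunner. Genuine high-dimensional quantum steering. \emph{Phys. Rev. Lett.} 126, 2021. arXiv:2007.02718.
\bibitem{DMS00} P.~Dumais, D.~Mayers and L.~Salvail. Perfectly concealing quantum bit commitment from any quantum one-way permutation. \emph{EUROCRYPT}, 2000.
\bibitem{DFW15} F.~Dupuis, O.~Fawzi and S.~Wehner. Entanglement sampling and applications. \emph{IEEE Trans. Inf. Theory} 61(2), 2015. arXiv:1305.1316.
\bibitem{ISDJUB22} M.~Ioannou, P.~Sekatski, S.~Designolle, B.~D.~M. Jones, R.~Uola and N.~Brunner. Simulability of high-dimensional quantum measurements. \emph{Phys. Rev. Lett.} 129, 2022. arXiv:2202.12980.
\bibitem{KWW12} R.~K\"onig, S.~Wehner and J.~Wullschleger. Unconditional security from noisy quantum storage. \emph{IEEE Trans. Inf. Theory} 58(3), 2012. arXiv:0906.1030.
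\bibitem{LC97} H.-K. Lo and H.~F. Chau. Is quantum bit commitment really possible? \emph{Phys. Rev. Lett.} 78, 1997.
\bibitem{MW11} P.~Mandayam and S.~Wehner. Achieving the physical limits of the bounded-storage model. \emph{Phys. Rev. A} 83, 2011. arXiv:1009.1596.
\bibitem{Mayers97} D.~Mayers. Unconditionally secure quantum bit commitment is impossible. \emph{Phys. Rev. Lett.} 78, 1997.
\bibitem{MO10} A.~Montanaro and T.~J. Osborne. Quantum boolean functions. \emph{Chicago J. Theoret. Comput. Sci.}, 2010.
\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RK05} R.~Renner and R.~K\"onig. Universally composable privacy amplification against quantum adversaries. \emph{TCC}, 2005.
\bibitem{TFKW13} M.~Tomamichel, S.~Fehr, J.~Kaniewski and S.~Wehner. A monogamy-of-entanglement game with applications to device-independent quantum cryptography. \emph{New J. Phys.} 15, 2013. arXiv:1210.4359.
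\end{thebibliography}

\end{document}
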